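\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage{natbib}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{On joint attainability of multivariate\\ Kendall's tau and Spearman's rho}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pairs of values that can be taken by the average Kendall's tau and the average Spearman's rho of a $d$-dimensional continuous distribution are investigated. For $d=2$ they were found by Schreyer, Paulin and Trutschnig. The smallest tau compatible with a given rho is determined here for every dimension and every value of rho. It is described by a rescaled copy of the bivariate boundary, and the scale factor is the same in dimensions $2k-1$ and $2k$. The attainable region is thereby identified exactly on the half-plane $\rho\ge-1/d$, and the set of pairs that are attainable in all dimensions is characterized completely. The proof rests on a sharp inequality for bounded antisymmetric kernels, whose extremizers are shown to break up into separated clusters. Nonlinear constraints linking Kendall and Spearman correlation matrices are deduced, as is an inequality between the coefficients of agreement and concordance of a panel of judges. For $\rho<-1/d$ the largest tau is bounded from both sides, and it is found at infinitely many points when $d=3$.
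\end{abstract}

\section{Introduction}

The dependence among several variables is often reported as a single number. When a panel of judges ranks a list of candidates, the usual choices are the coefficient of concordance $W$ and the coefficient of agreement $u$ of \citet{KB39,KB40}. The first is an affine function of Spearman's rho averaged over all pairs of judges, and the second is the corresponding average of Kendall's tau; see also \citet{Ehrenberg}. The same averages serve as multivariate measures of association in copula modeling \citep{Joe,SS,GNB}. For example, an analyst who builds a model for a homogeneous group of risks may be given a common Kendall's tau by one source and a common Spearman's rho by another. Before fitting anything, the analyst needs to know whether some distribution has both values.

For two variables the question has a long history. \citet{Daniels} proved that $|3\tau-2\rho|\le1$, and \citet{DS} that $1-|\rho|\ge(1-|\tau|)^2/2$ when the two coefficients have the same sign; other proofs are given by \citet{Kruskal} and \citet{GN}. The exact region remained unknown until \citet{SPT} showed that its boundary consists of infinitely many algebraic arcs. Exact regions have since been found for other combinations of bivariate coefficients \citep{KLMS,AR,ARS}. In higher dimensions the two coefficients have been studied separately. \citet{MNS} identified the Kendall correlation matrices with the cut polytope, while every correlation matrix is a Spearman matrix precisely when $d\le9$ \citep{DL,WWW,WZ}. We are not aware of a determination of the joint range of the two averages for any $d\ge3$. Averaging the bivariate constraints only places them in the convex hull of the bivariate region, whatever the dimension.

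In this paper we solve the joint attainability problem in every dimension for $\rho\ge-1/d$, a range that includes all nonnegative values of the average Spearman's rho. We also solve its dimension-free version, which asks for the pairs that can occur among arbitrarily many variables. Throughout, a pair or a matrix is called attainable if it belongs to some copula, and two values are called compatible if they form an attainable pair.

Our main result gives the smallest average tau that is compatible with a given average rho, for all values of rho. It may be surprising that the arcs of the bivariate boundary survive the averaging. In dimension $d$ the boundary is a portion of the bivariate curve, magnified about the point $(1,1)$ by a factor that depends only on $\lceil d/2\rceil$. The proof compares two independent draws from the copula, coordinate by coordinate, and retains only the sum of the signs. This gives an antisymmetric kernel whose values have the parity of $d$. We show that, for an extremal kernel, the scores of the draws fall into separated clusters, after which both coefficients can be computed. The argument does not use the bivariate theorem and gives a new proof of it.

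There are several applications. We obtain a nonlinear strengthening of the hypermetric inequalities that involves the Kendall and Spearman matrices together, a bound on $W$ in terms of $u$ for any number of judges and objects, and the sharp upper bound on Spearman's rho for conditionally independent and identically distributed variables.

One part of the problem is left open. For $d\ge3$ and $\rho$ in the strip $-1/(d-1)\le\rho<-1/d$, we do not determine the largest tau in general. We confine the undecided pairs to a set of area $O(d^{-3})$. We also prove a bound in terms of the multivariate probability of concordance, which for $d=3$ gives the largest tau at infinitely many points of the strip.

\section{Average rank correlations}\label{sec:2}

Let $d\ge2$, let $\bm U=(U_1,\ldots,U_d)$ be distributed according to a copula $C$, and let $\bm U^*$ be an independent copy of $\bm U$. Kendall's tau and Spearman's rho of the components $k$ and $l$ are
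\[
\tau_{kl}=\E\{\sign(U_k-U_k^*)\sign(U_l-U_l^*)\},\qquad
\rho_{kl}=3\,\E\{(2U_k-1)(2U_l-1)\}.
\]

\begin{definition}
The average rank correlations $\tau=\tau(C)$ and $\rho=\rho(C)$ are the means of $\tau_{kl}$ and of $\rho_{kl}$ over all $k<l$. The attainable region $\Omega_d$ is the set of pairs $(\tau(C),\rho(C))$ as $C$ ranges over the $d$-dimensional copulas.
\end{definition}

The set of copulas is compact under uniform convergence and both coefficients are continuous, so $\Omega_d$ is compact. Since $\rho$ is affine in $C$, the copulas with a given value of $\rho$ form a convex set. The values of $\tau$ compatible with an attainable $\rho$ therefore form an interval, which we denote by $[\tau_d^-(\rho),\tau_d^+(\rho)]$.

It is useful to work with a class of objects that is larger than the class of copulas.

\begin{definition}
A comparison kernel of order $d$ is a measurable function $S$ on the square of a probability space, with values in $[-d,d]$, such that $S(x,y)=-S(y,x)$. If $X,Y,Z$ are independent draws from the space, the score and the circulation of $S$ are
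\[
G(x)=\E S(x,Y),\qquad c=S(X,Y)+S(Y,Z)+S(Z,X).
\]
Inside expectations, $S$ stands for $S(X,Y)$ and $G$ for $G(X)$.
\end{definition}

Because $\E\{S(X,Y)S(Y,Z)\}=-\E G^2$, every kernel satisfies
\begin{equation}\label{eq:hodge}
\E c^2=3\,\E S^2-6\,\E G^2 .
\end{equation}
This is a form of the identity between scores and circular triads of \citet{KB40}; see also \citet{JLYY}.

Following \citet{MNS}, we encode the Kendall correlations of $C$ in the sign vector of $\bm U-\bm U^*$. The kernel of $C$ is the function $S(\bm x,\bm y)=\sum_k\sign(x_k-y_k)$ on $[0,1]^d$, equipped with the law of $\bm U$. Its score is $G(\bm x)=\sum_k(2x_k-1)$, so that
\begin{equation}\label{eq:moments}
\E S^2=d+d(d-1)\tau,\qquad 3\,\E G^2=d+d(d-1)\rho .
\end{equation}
In particular $\rho\ge-1/(d-1)$. Almost surely each coordinate contributes $\pm1$ to the circulation, according to the cyclic order in which it places the three draws. Hence $|c|\le d$, and \eqref{eq:hodge} gives the inequality of \citet{Daniels},
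\begin{equation}\label{eq:daniels}
3\tau-2\rho\le1,
\end{equation}
with equality if and only if $|c|=d$ almost surely.

The kernel of a copula almost surely takes integer values with the parity of $d$. Put $e_d=1$ for odd $d$ and $e_d=0$ for even $d$, and define
\[
\theta_d=\frac{d(d-1)}{d^2-e_d}=1-\frac{1}{2\lceil d/2\rceil}.
\]
Then \eqref{eq:moments} becomes
\begin{equation}\label{eq:deficit}
\theta_d(1-\tau)=\frac{d^2-\E S^2}{d^2-e_d},\qquad
\theta_d(1-\rho)=\frac{d^2-3\,\E G^2}{d^2-e_d},
\end{equation}
and the first of these quantities lies in $[0,1]$.

\section{Boundary copulas}\label{sec:3}

In this section we introduce the function that describes the boundary of $\Omega_d$ and the copulas that attain it. For an integer $k\ge1$ and $s\in[1/(k+1),1/k]$, let
\[
\delta=\sqrt{\frac{(k+1)s-1}{k}},\qquad
\bm x(s)=\frac{1}{k+1}\,(\underbrace{1+\delta,\ldots,1+\delta}_{k},\,1-k\delta).
\]
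This is a probability vector whose squared entries sum to $s$. We write $R(s)$ for the sum of its cubed entries, that is,
\begin{equation}\label{eq:R}
R(s)=\frac{1+3k\delta^2-k(k-1)\delta^3}{(k+1)^2},
\end{equation}
and we set $R(0)=0$. Thus $R(1/k)=1/k^2$, and $R(s)=(3s-1)/2$ for $s\ge1/2$. The next lemma is known; it is the first step in the proof of \citet{SPT}. A short proof is included in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:R}
The function $R$ is a continuous, strictly increasing bijection of $[0,1]$. Every finite probability vector $(x_i)$ satisfies $\sum_i x_i^3\ge R(\sum_i x_i^2)$.
\end{lemma}

Let $V$ be standard uniform. A copula is extremal if it is the law of a vector whose components are all equal to $V$ or $1-V$ \citep{Tiit}. The first family below consists of ordinal sums of an extremal copula in which the two groups of components are as equal in size as possible. The proof is given in Appendix~\ref{app:A}.

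\begin{proposition}\label{prop:constr}
\begin{enumerate}
\item[(i)] For every $s\in[0,1]$ there is a $d$-dimensional copula with $\theta_d(1-\tau)=s$ and $\theta_d(1-\rho)=R(s)$.
\item[(ii)] If $d$ is odd, then $(-1/d,\rho)\in\Omega_d$ for all $\rho\in[-1/(d-1),-1/d]$.
\item[(iii)] For all $\rho\in[-1/d,1]$, the pair $((1+2\rho)/3,\rho)$ belongs to $\Omega_d$.
\end{enumerate}
\end{proposition}

\section{Characterization of attainable rank correlations}\label{sec:4}

We now show that the copulas of Proposition~\ref{prop:constr} cannot be improved. We first treat kernels of odd order; the even case then follows by a limit. Let $d=2n+1$ with $n\ge1$, and let $q$ be the piecewise linear function on $[-d,d]$ that interpolates $z^2$ at the odd integers. It is even and convex, and $1\le q\le d^2$. For a kernel $S$ of order $d$, define
\[
s(S)=\frac{d^2-\E q(S)}{d^2-1}\in[0,1],\qquad r(S)=\frac{d^2-3\,\E G^2}{d^2-1}.
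\]
If $S$ is the kernel of a copula, these are the two quantities in \eqref{eq:deficit}. The use of $q$ allows us to perturb $S$ freely while keeping the effect of parity. Finally, put
\[
\sigma(t)=\sum_{j=-n}^n\sign(t-j).
\]
Then $\sigma(t)=d\,\sign(t)$ for $|t|>n$, and $\sigma(t)=2\lfloor t\rfloor+1$ for non-integer $t$ with $|t|<n+1$.

The following result gives the first-order conditions for an extremal kernel. Optimizing the difference between a density and a smooth function of another density, and then perturbing the pairs and the points in turn, is a strategy from extremal graph theory \citep{Razborov,Reiher}.

\begin{proposition}\label{prop:foc}
Let $\Theta$ be a polynomial with $\Theta'>0$ on $[0,1]$. Then $\Phi(S)=r(S)-\Theta\{s(S)\}$ attains its infimum over the kernels of order $d$. For a minimizer $S$ there is a constant $\eta>0$ such that the following statements hold, where $\Gamma=G/\eta$, $\mu$ is the law of $\Gamma(X)$ and $P(t)=\int|t-z|\,d\mu(z)$.
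\begin{enumerate}
\item[(i)] Every point in the support of $\mu$ is a global maximizer on $\R$ of
\begin{equation}\label{eq:Q}
Q(t)=\sum_{j=-n}^nP(t-j)-\frac{\eta t^2}{2}.
\end{equation}
\item[(ii)] The measure $\mu$ has no atoms, and $S(X,Y)=\sigma\{\Gamma(X)-\Gamma(Y)\}$ almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
The existence of a minimizer $S$ is shown in Appendix~\ref{app:B}. Write $A=\E q(S)$, $B=\E G^2$, $\lambda=\Theta'\{s(S)\}/3$ and $\eta=4\lambda$. Note that $\Phi$ is an increasing function of $A$. If a family of kernels $S_\varepsilon$ has
\[
B_\varepsilon=B+\varepsilon\dot B+O(\varepsilon^2),\qquad A_\varepsilon\le A+\varepsilon\dot A+O(\varepsilon^2)
\]
as $\varepsilon\downarrow0$, then the minimality of $S$ implies
\begin{equation}\label{eq:var}
\dot B\le\lambda\dot A .
\end{equation}

For $v\in\R$ let $h(v)=\max_{|z|\le d}\{vz-\lambda q(z)\}$. The slope of $q$ on $[2j-1,2j+1]$ is $4j$. Hence the maximum is attained at $z=\sigma(v/\eta)$, and only there if $v/\eta$ is not an integer. Since $h$ is convex with derivative $\sigma(v/\eta)$ almost everywhere,
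\begin{equation}\label{eq:h}
h(v)=\sum_{j=-n}^n|v-j\eta|+\text{constant}.
\end{equation}

First let $S_\varepsilon=(1-\varepsilon)S+\varepsilon S'$, where $S'$ is another kernel on the same space, and put $D=G(X)-G(Y)$. By antisymmetry $\dot B=\E\{D(S'-S)\}$, and by convexity we may take $\dot A=\E q(S')-A$. Thus \eqref{eq:var} reads $\E\{DS'-\lambda q(S')\}\le\E\{DS-\lambda q(S)\}$. The choice $S'=\sigma(D/\eta)$ is antisymmetric and maximizes the integrand, so
\begin{equation}\label{eq:pair}
DS-\lambda q(S)=h(D)\quad\text{almost surely}.
\end{equation}

Next add to the space a point $*$ of mass $\varepsilon$, multiply the old measure by $1-\varepsilon$, and set $S_\varepsilon(*,y)=f(y)$ for a measurable function $f$ with $|f|\le d$. The new score is $(1-\varepsilon)G-\varepsilon f$ on the old space and $(1-\varepsilon)\E f$ at $*$. Therefore
\[
\dot B=(\E f)^2-2\,\E(Gf)-3B,\qquad \dot A=2\,\E q(f)-2A .
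\]
Fix $v\in\R$, take $f=\sigma\{(v-G)/\eta\}$, and use $(\E f)^2\ge2v\,\E f-v^2$ in \eqref{eq:var}. This gives
\begin{equation}\label{eq:point}
2\,\E h(v-G)-v^2\le3B-2\lambda A .
\end{equation}
Now average the left side with respect to the law of $v=G(X)$. By \eqref{eq:pair} and the identity $\E(DS)=2B$, the result is $2(2B-\lambda A)-B$, which is the right side. So equality holds in \eqref{eq:point} for almost every value of the score, and by continuity on the whole support of its law. By \eqref{eq:h}, the left side at $v=\eta t$ is $2\eta Q(t)$ plus a constant. This proves (i).

At an atom $t$ of $\mu$ we would have $Q'(t+)-Q'(t-)\ge2\mu(\{t\})>0$, which is impossible at a maximum. Hence $\mu$ has no atoms and $D/\eta$ is almost surely not an integer. Part (ii) now follows from \eqref{eq:pair}.
\end{proof}

The condition in part (i) is restrictive enough to force the scores into clusters.

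\begin{proposition}\label{prop:cluster}
Let $\mu$ be a probability measure with compact support $K$, and suppose that every point of $K$ maximizes the function $Q$ in \eqref{eq:Q}. Then $K$ is a union of finitely many compact sets $K_i$ of diameter at most $n+1$, such that $\min K_{i+1}-\max K_i\ge n$ for all $i$.
\end{proposition}

\begin{proof}
It suffices to prove the following claim: if $a\in K$ and $K$ does not meet $(a-n,a)$, then $K$ does not meet $(b,b+n)$ for some $b\in[a,a+n+1]$. Indeed, we can then start at $a=\min K$, put $K_1=K\cap[a,b]$, and repeat with the smallest point of $K$ beyond $b$. Each step moves $a$ forward by at least $n$.

Let $M\supseteq K$ be the set of maximizers of $Q$. The sum in \eqref{eq:Q} telescopes to give
\begin{equation}\label{eq:Delta}
\Delta(t):=Q(t+1)-Q(t)=P(t+n+1)-P(t-n)-\eta\,(t+\tfrac12).
\end{equation}
The function $P$ is convex, and it is affine on $[a-n,a]$. Thus $\Delta$ is convex on $[a,a+n]$. We will use the fact that a convex function on an interval vanishes identically if it is nonpositive at both ends and nonnegative at an interior point.

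Let $b_0$ be the largest point of $K\cap[a,a+1]$. If $K$ does not meet $(b_0,b_0+n)$, take $b=b_0$. Otherwise choose $y\in K\cap(b_0,b_0+n)$, and note that $y>a+1$. We show that $\Delta$ vanishes on an interval $[a,a']$ with $a'>a$, distinguishing two cases.
\begin{enumerate}
\item[(a)] Suppose that $M$ contains a point $z\in(a+1,a+n]$. Then $\Delta(a)\le0$, $\Delta(z-1)\ge0$ and $\Delta(z)\le0$, so $\Delta$ vanishes on $[a,z]$.
\item[(b)] Suppose that $M$ contains no such point. Then $y>a+n$, so that $a<y-n<b_0$. The function
\[
Q(t+n)-Q(t)=\sum_{j=0}^{n-1}\Delta(t+j)
\]
is convex on $[a,a+1]$. It is nonpositive at $a$ and $b_0$ and nonnegative at $y-n$, so it vanishes on $[a,b_0]$. In particular $a+n\in M$. In the present case this forces $n=1$, and then the displayed function is $\Delta$ itself.
\end{enumerate}
By convexity it follows that $\Delta\ge0$ on $[a,a+n]$. On the other hand,
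\[
\sum_{j=0}^n\Delta(a+j)=Q(a+n+1)-Q(a)\le0 .
\]
Hence $\Delta(a+n)=0$, and $\Delta$ vanishes on all of $[a,a+n]$. By \eqref{eq:Delta}, $P$ is then affine on $[a+n+1,a+2n+1]$, so $\mu$ puts no mass in the interior of this interval. The claim holds with $b=a+n+1$.
\end{proof}

These two propositions yield a sharp inequality for kernels.

\begin{theorem}\label{thm:kernel}
\begin{enumerate}
\item[(i)] Every comparison kernel $S$ of odd order $d\ge3$ satisfies $r(S)\ge R\{s(S)\}$.
\item[(ii)] Every comparison kernel $S$ of order $1$ satisfies $1-3\,\E G^2\ge R(1-\E S^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (i) fails for a kernel $S_0$. The Bernstein polynomials of $R$ converge uniformly to $R$, and they have positive derivatives on $[0,1]$ because $R$ is strictly increasing. Subtracting a small constant from one of them, we obtain a polynomial $\Theta\le R$ with $\Theta'>0$ on $[0,1]$ and $r(S_0)<\Theta\{s(S_0)\}$. The minimizer $S$ of Proposition~\ref{prop:foc} then satisfies
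\begin{equation}\label{eq:contra}
r(S)<\Theta\{s(S)\}\le R\{s(S)\}.
\end{equation}
Let $K_i$ be the sets given by Proposition~\ref{prop:cluster}. Say that $X$ lies in cluster $i$ if $\Gamma(X)\in K_i$, and put $x_i=\mu(K_i)$. By Proposition~\ref{prop:foc}(ii), the following holds almost surely. If $X$ lies in a higher cluster than $Y$, then $S(X,Y)=d$. If they lie in the same cluster, then $S(X,Y)=2\lfloor\Gamma(X)-\Gamma(Y)\rfloor+1$. In particular $q(S)=S^2$. Define
\[
p_i=\frac{\E\{(S^2-1)\,\mathbf 1(\text{$X$ and $Y$ lie in cluster $i$})\}}{d^2-1},
\]
so that
\begin{equation}\label{eq:s}
s(S)=\sum_i(x_i^2-p_i).
\end{equation}

We first check that $0\le p_i\le x_i^2/2$. Within a cluster, put $m=\lfloor|\Gamma(X)-\Gamma(Y)|\rfloor\le n$. Then
\[
0\le\frac{S^2-1}{d^2-1}=\frac{m(m+1)}{n(n+1)}\le\frac mn .
\]
Let $a=\min K_i$. Almost surely, at least $m$ of the $n$ points $a+1,\ldots,a+n$ lie between $\Gamma(X)$ and $\Gamma(Y)$. For each of these $n$ points, the probability that both draws lie in cluster $i$ and are separated by the point is at most $x_i^2/2$. The bound follows.

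Now consider the circulation. If $X,Y,Z$ lie in three different clusters, then $c^2=d^2$. If $X$ and $Y$ share a cluster and $Z$ lies elsewhere, then $c=S(X,Y)$. If all three share a cluster, then $c^2=1$, because the integer parts of three non-integers with sum zero add up to $-1$ or $-2$. Consequently
\[
\frac{d^2-\E c^2}{d^2-1}=\sum_ix_i^3+3\sum_i(1-x_i)(x_i^2-p_i).
\]
Combining this with \eqref{eq:hodge} and \eqref{eq:s}, we find
\begin{equation}\label{eq:r}
r(S)=\frac32\,s(S)-\frac{d^2-\E c^2}{2(d^2-1)}=\sum_i\Bigl(x_i^3-\frac32\,x_ip_i\Bigr).
\end{equation}
Since $0\le p_i\le x_i^2/2$, there are $y_i,z_i\ge0$ with $y_i+z_i=x_i$ and $2y_iz_i=p_i$. Equations \eqref{eq:s} and \eqref{eq:r} become
\[
s(S)=\sum_i(y_i^2+z_i^2),\qquad r(S)=\sum_i(y_i^3+z_i^3).
\]
Lemma~\ref{lem:R} gives $r(S)\ge R\{s(S)\}$, which contradicts \eqref{eq:contra}.

For part (ii), apply (i) to the kernel $dS$ and let $d\to\infty$ through odd values. Since $0\le q(z)-z^2\le1$, we have $s(dS)\to1-\E S^2$. Moreover $r(dS)\to1-3\,\E G^2$, and $R$ is continuous.
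\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$. The average rank correlations of every $d$-dimensional copula satisfy
\begin{equation}\label{eq:main}
\theta_d(1-\rho)\ge R\{\theta_d(1-\tau)\}.
\end{equation}
The endpoints of the interval of values of $\tau$ compatible with $\rho$ are
\begin{align*}
\tau_d^-(\rho)&=1-\frac{1}{\theta_d}\,R^{-1}\bigl(\min\{\theta_d(1-\rho),1\}\bigr)
&&\text{for }-\frac1{d-1}\le\rho\le1,\\
\tau_d^+(\rho)&=\frac{1+2\rho}{3}&&\text{for }-\frac1d\le\rho\le1 .
\end{align*}
In particular, a pair $(\tau,\rho)$ with $-1/d\le\rho\le1$ is attainable if and only if $1-1/\theta_d\le\tau\le(1+2\rho)/3$ and \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Let $S$ be the kernel of the copula. By \eqref{eq:deficit}, inequality \eqref{eq:main} is Theorem~\ref{thm:kernel}(i) for $S$ when $d$ is odd, and Theorem~\ref{thm:kernel}(ii) for $S/d$ when $d$ is even. Together with $\theta_d(1-\tau)\le1$, it shows that $\tau$ is at least the stated value of $\tau_d^-(\rho)$. If $\theta_d(1-\rho)\le1$, this value is attained by Proposition~\ref{prop:constr}(i). The remaining case, $\theta_d(1-\rho)>1$, occurs only when $d$ is odd and $\rho<-1/d$. The stated value is then $-1/d$, and it is attained by Proposition~\ref{prop:constr}(ii). The formula for $\tau_d^+$ follows from \eqref{eq:daniels} and Proposition~\ref{prop:constr}(iii). All values between the endpoints are attainable, as noted in Section~\ref{sec:2}.
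\end{proof}

For $d=2$ we have $\theta_2=1/2$, and the symmetry of $\Omega_2$ about the origin turns $\tau_2^-$ into $\tau_2^+$. This recovers the theorem of \citet{SPT}. In general, Theorem~\ref{thm:main} gives multivariate forms of the two classical upper bounds on Spearman's rho.

\begin{corollary}\label{cor:classical}
Every $d$-dimensional copula satisfies
\[
2\rho-3\tau\le\frac1{2\lceil d/2\rceil-1},\qquad \rho\le1-\theta_d(1-\tau)^2 .
\]
The first bound is attained whenever $1/2\le\theta_d(1-\tau)\le1$, and the second whenever $\theta_d(1-\tau)$ is the reciprocal of a positive integer.
\end{corollary}

\begin{proof}
For $\bm x=\bm x(s)$, the number $1-3s+2R(s)$ is the probability that three independent draws from $\bm x$ are distinct. Hence $R(s)\ge(3s-1)/2$. The Cauchy--Schwarz inequality gives $R(s)\ge s^2$. Insert these bounds in \eqref{eq:main}, and use Proposition~\ref{prop:constr}(i) for the cases of equality.
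\end{proof}

\begin{remark}
The function $R$ also governs the minimum density of triangles in a graph of given edge density \citep{Razborov}. Related ordered block structures arise in the study of short cycles in tournaments. There \citet{CGKN} observed that two blocks can be replaced by a kernel of the form $f(x)-f(y)$ without changing the densities of interest. The splitting of $x_i$ into $y_i$ and $z_i$ in the proof of Theorem~\ref{thm:kernel} is a replacement of the same kind, in the opposite direction.
\end{remark}

\section{Sample rank correlations}\label{sec:5}

Suppose that $d$ judges rank $N\ge2$ objects without ties. Let $\hat\tau$ and $\hat\rho$ be the means, over all pairs of judges, of the usual sample versions of Kendall's tau and Spearman's rho. The coefficient of agreement is $u=\hat\tau$, and the coefficient of concordance is $W=\{1+(d-1)\hat\rho\}/d$. The following result bounds the second in terms of the first.

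\begin{proposition}
For any $d$ rankings of $N$ objects,
\[
\frac1{N^2}+\Bigl(1-\frac1{N^2}\Bigr)\theta_d(1-\hat\rho)\;\ge\;
R\Bigl\{\frac1N+\Bigl(1-\frac1N\Bigr)\theta_d(1-\hat\tau)\Bigr\}.
\]
Equality holds in the following situation. The objects are divided into consecutive groups of equal size and at most one smaller group. Of the judges, $\lceil d/2\rceil$ use the natural order, and the others reverse the order within each group.
\end{proposition}

\begin{proof}
Let $m_{ik}$ be the rank of object $i$ according to judge $k$. Take $I$ uniform on $\{1,\ldots,N\}$ and independent of the standard uniform variable $V$. Put $U_k=(m_{Ik}-1+V)/N$ for $k\le\lceil d/2\rceil$ and $U_k=(m_{Ik}-V)/N$ otherwise. These variables are standard uniform. Let $\epsilon_{kl}=1$ if $U_k$ and $U_l$ are of the same type, and $\epsilon_{kl}=-1$ if not. Then
\[
\tau_{kl}=\Bigl(1-\frac1N\Bigr)\hat\tau_{kl}+\frac{\epsilon_{kl}}N,\qquad
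\rho_{kl}=\Bigl(1-\frac1{N^2}\Bigr)\hat\rho_{kl}+\frac{\epsilon_{kl}}{N^2}.
\]
The mean of $1-\epsilon_{kl}$ over $k<l$ is $1/\theta_d$, so the inequality is \eqref{eq:main}. In the situation described, with the judges who use the natural order listed first, the law of $\bm U$ is the ordinal sum in the proof of Proposition~\ref{prop:constr}(i).
\end{proof}

\section{Applications}

\subsection{Kendall and Spearman correlation matrices}

Let $P_\tau$ and $P_\rho$ be the Kendall and Spearman correlation matrices of a random vector with $p$ continuous margins. Since $P_\tau$ belongs to the cut polytope \citep{MNS}, it satisfies $\bm b^\top P_\tau\bm b\ge1$ for every integer vector $\bm b$ with odd sum; these include the hypermetric inequalities. Theorem~\ref{thm:main} says how much further this quadratic form must rise when the corresponding form in $P_\rho$ is large.

\begin{corollary}\label{cor:matrix}
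If $\bm b\in\mathbb Z^p$ and $d=\sum_i|b_i|\ge2$, then
\[
\frac{d^2-\bm b^\top P_\rho\bm b}{d^2-e_d}\ge R\Bigl(\frac{d^2-\bm b^\top P_\tau\bm b}{d^2-e_d}\Bigr).
\]
If $\bm b\in\R^p$ and $\sum_i|b_i|=1$, then $1-\bm b^\top P_\rho\bm b\ge R(1-\bm b^\top P_\tau\bm b)$.
\end{corollary}

\begin{proof}
For the first statement, form a $d$-dimensional vector by repeating the $i$th component $|b_i|$ times, with its sign changed if $b_i<0$. Its kernel has $\E S^2=\bm b^\top P_\tau\bm b$ and $3\,\E G^2=\bm b^\top P_\rho\bm b$, so \eqref{eq:deficit} and \eqref{eq:main} apply. For the second, apply Theorem~\ref{thm:kernel}(ii) to the kernel $\sum_ib_i\sign(x_i-y_i)$.
\end{proof}

\begin{example}\label{ex:three}
Suppose that each pair among three variables is assigned $\tau_{kl}=1/3$ and $\rho_{kl}=3/4$. The Kendall matrix is attainable, since it lies on the segment between the identity and the matrix of ones, both of which belong to the cut polytope. The Spearman matrix is attained by a mixture of the independence and comonotonicity copulas. The pair $(1/3,3/4)$ is also attainable in two dimensions, where $\tau=1/3$ allows any $\rho\in[0,7/9]$. Nevertheless no trivariate distribution has both matrices, because \eqref{eq:main} with $\theta_3=3/4$ requires $\rho\le2/3$.
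\end{example}

\subsection{Attainability in every dimension}

A model for a group of unspecified size should use values that are attainable whatever the dimension. These can be described completely.

\begin{theorem}\label{thm:all}
The set of pairs that are attainable in every dimension is
\[
\bigcap_{d\ge2}\Omega_d=\bigl\{(\tau,\rho)\in[0,1]^2:\ \tfrac12(3\tau-1)\le\rho\le1-R(1-\tau)\bigr\}.
\]
Two variables with continuous margins that are independent and identically distributed given a latent factor satisfy $\tau\ge0$ and $\rho\le1-R(1-\tau)$. This bound is attained by such variables for every $\tau\in[0,1]$.
\end{theorem}

\begin{proof}
If a pair lies in every $\Omega_d$, let $d\to\infty$ in the inequalities $\tau,\rho\ge-1/(d-1)$, \eqref{eq:daniels} and \eqref{eq:main}. Since $\theta_d\to1$, the pair belongs to the set on the right.

Conversely, fix $s\in(0,1]$ and divide $[0,1]$ into consecutive intervals whose lengths are the entries of $\bm x(s)$. Choose an interval with probability equal to its length, and let $U_1,\ldots,U_d$ be independent and uniform on it. Each pair of components has $\tau_{kl}=1-s$ and $\rho_{kl}=1-6\,\E(U_k-U_l)^2=1-R(s)$. Comonotonic variables cover the case $s=0$. Thus the left endpoint of every horizontal section of the set on the right lies in $\Omega_d$. The right endpoint does so by Proposition~\ref{prop:constr}(iii), and hence so does the whole section.

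A conditionally independent and identically distributed pair extends to any number of variables, with the same rank correlations for all pairs. It therefore obeys the bound, and the construction just given shows that the bound is attained.
\end{proof}

\subsection{Numerical illustration}

Table~\ref{tab:1} gives the largest average Spearman's rho, $1-R\{\theta_d(1-\tau)\}/\theta_d$, for three values of $\tau$. Most of the change from the bivariate bound occurs as soon as a third variable is added, and adding a fourth has no further effect.

\begin{table}[ht]
\centering
\caption{Largest value of $\rho$ compatible with $\tau$ in dimension $d$.}\label{tab:1}
\begin{tabular}{cccccc}\toprule
$\tau$ & $d=2$ & $d=3,4$ & $d=5,6$ & $d=9,10$ & $d\to\infty$\\ \midrule
$0$   & 0.500 & 0.167 & 0.100 & 0.056 & 0.000\\
$1/3$ & 0.778 & 0.667 & 0.600 & 0.556 & 0.500\\
$2/3$ & 0.944 & 0.917 & 0.903 & 0.896 & 0.889\\ \bottomrule
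\end{tabular}
\end{table}

\section{Average rank correlations under strong negative dependence}\label{sec:7}

It remains to consider $\tau_d^+(\rho)$ for $\rho<-1/d$. We do not have a formula for this function when $d\ge3$. The following bounds, proved in Appendix~\ref{app:A}, show that the set of undecided pairs has area at most $2(d+1)/\{3d^2(d-1)^2\}$.

\begin{proposition}\label{prop:strip}
For $-1/(d-1)\le\rho<-1/d$,
\[
\frac{d-5}{3(d-1)}\le\tau_d^+(\rho)\le\frac{1+2\rho}3 .
\]
\end{proposition}

More can be said in terms of the probability of concordance $\kappa=\P(\bm U<\bm U^*)+\P(\bm U^*<\bm U)$, where the inequalities hold componentwise. The multivariate Kendall's tau of \citet{Joe} is $(2^{d-1}\kappa-1)/(2^{d-1}-1)$.

We need the triangle density theorem of \citet{Razborov}, in its limiting form. Suppose that a symmetric measurable relation holds between $X$ and $Y$ with probability $1-s$. The theorem states that it holds for all three pairs among $X,Y,Z$ with probability at least $1-3s+2R(s)$. For $s>0$ this is the triangle density of the complete multipartite graph with part sizes $\bm x(s)$.

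\begin{theorem}\label{thm:kappa}
Every $d$-dimensional copula satisfies
\[
\frac{1+(d-1)\rho}{d}\ge R(\kappa).
\]
If $d$ is even, equality is attained for every $\kappa\in[0,1]$.
\end{theorem}

\begin{proof}
Call two points comparable if one exceeds the other in every coordinate. Let $S_0(\bm x,\bm y)$ equal $1$ if $\bm y<\bm x$, $-1$ if $\bm x<\bm y$, and $0$ otherwise, and let $G_0$ be its score. Let $X,Y,Z$ be independent draws from the copula, and let $p$ be the probability that at least two of their three pairs are comparable.

Average $S_0(X,Y)S_0(X,Z)$ over the six orderings of the triple. The result is $1/3$ for a chain. It is also $1/3$ if exactly two pairs are comparable, since their common point then lies above both others or below both. Otherwise it is $0$. Hence $\E G_0^2=p/3$.

Next average $\sign(X_k-Y_k)S_0(X,Z)$ in the same way. The result is $1/3$ if the lowest and the highest of the three points in coordinate $k$ are comparable, and $0$ otherwise. By transitivity, the first alternative occurs whenever at least two pairs are comparable. Summing over $k$ gives $\E(GG_0)\ge dp/3$, where $G$ is the score of the kernel of the copula. By \eqref{eq:moments} and the Cauchy--Schwarz inequality,
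\[
\frac{1+(d-1)\rho}{d}=\frac{3\,\E G^2}{d^2}\ge p .
\]
Let $t_i$ be the probability that exactly $i$ of the three pairs are incomparable. Then $p=1-t_2-t_3$ and $t_1+2t_2+3t_3=3(1-\kappa)$, so that $2p=3\kappa-1+t_1+t_3$. Razborov's theorem gives $t_3\ge1-3\kappa+2R(\kappa)$, and therefore $p\ge R(\kappa)$.

For the case of equality, let $d$ be even and $s\in(0,1]$. Divide $[0,1]$ into consecutive intervals with lengths $\bm x(s)$, and let $m(V)$ be the midpoint of the interval containing the standard uniform variable $V$. Take half of the components equal to $V$ and the other half equal to $V+1-2m(V)$. Two draws are comparable exactly when they come from the same interval, so $\kappa=s$. Moreover $G/d=2\{V-m(V)\}$, so $3\,\E G^2/d^2=R(s)$. For $\kappa=0$, use $V$ and $1-V$ instead.
\end{proof}

In three dimensions Joe's coefficient coincides with the average tau, and we obtain points of the boundary inside the strip.

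\begin{corollary}
For $-1/2\le\rho\le1$,
\[
\tau_3^+(\rho)\le\frac43\,R^{-1}\Bigl(\frac{1+2\rho}3\Bigr)-\frac13 .
\]
Equality holds at $\rho=-1/2$ and at $\rho=(3/k^2-1)/2$ for every odd $k\ge1$. In the latter case $\tau_3^+(\rho)=(4-k)/(3k)$.
\end{corollary}

\begin{proof}
For $d=3$ we have $\E S^2=1+8\kappa$, so $\kappa=(1+3\tau)/4$ and the bound is Theorem~\ref{thm:kappa}. At $\rho=-1/2$ it equals $-1/3$, which is attained by Proposition~\ref{prop:constr}(ii).

Let $k=2m+1$. On $\{0,\ldots,k-1\}$ define $\pi_1(i)=i$, $\pi_2(i)=(i+m)\bmod k$ and $\pi_3=3m-\pi_1-\pi_2$. Then $\pi_3(i)$ equals $2m-2i$ for $i\le m$ and $4m+1-2i$ for $i>m$, so all three maps are permutations. Put $U_l=\{\pi_l(I)+V\}/k$, with $I$ uniform and independent of $V$. The sum of the three permutations is constant, so two draws are comparable exactly when they have the same value of $I$. Thus $\kappa=1/k$. Since $G=(6V-3)/k$, we also have $(1+2\rho)/3=1/k^2=R(\kappa)$.
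\end{proof}

\appendix

\section{Additional material on boundary copulas}\label{app:A}

{\it Proof of Lemma~\ref{lem:R}.}
The derivative of the numerator of \eqref{eq:R} with respect to $\delta$ is $3k\delta\{2-(k-1)\delta\}$, which is positive for $0<\delta\le1/k$. Adjacent pieces agree at their common endpoint, where $R(1/k)=1/k^2$. This proves the first statement.

For the second, minimize $\sum_ix_i^3$ over the compact set of probability vectors with a given length and a given sum of squares $s$. Suppose that three entries of a minimizer satisfy $x_1>x_2\ge x_3>0$. For small $\varepsilon>0$, the cubic $(t-x_1)(t-x_2)(t-x_3)+\varepsilon$ is negative at $0$, positive at $x_2$, negative at $(x_1+x_2)/2$ and positive at $x_1$. It therefore has three positive roots. They have the same sum and the same sum of squares as $x_1,x_2,x_3$, while their sum of cubes is smaller by $3\varepsilon$. This contradicts minimality. Hence the positive entries of a minimizer are all equal, apart from at most one that is smaller. Up to order and zero entries, such a vector is $\bm x(s)$.\qed

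\medskip
{\it Proof of Proposition~\ref{prop:constr}.}
For (i), the case $s=0$ is given by the comonotonicity copula. For $s>0$, divide $[0,1]$ into consecutive intervals whose lengths $x_i$ are the entries of $\bm x(s)$. Let $V'$ be the reflection of $V$ in the midpoint of the interval that contains it. The pair $(V,V')$ has Kendall's tau $1-2\sum_ix_i^2=1-2s$ and Spearman's rho $1-6\,\E(V-V')^2=1-2R(s)$. Take $\lceil d/2\rceil$ components equal to $V$ and the others equal to $V'$. The proportion of pairs of components that involve both $V$ and $V'$ is $1/(2\theta_d)$, and the result follows.

For (ii), let $\bm J$ be a vector of three standard uniform variables with sum $3/2$, independent of $V$. Such vectors are classical \citep{GR}; one is $(T,\,T+1/2,\,-2T)$ reduced modulo $1$, with $T$ standard uniform. For $\alpha\in[0,1]$ put
\[
(U_1,U_2,U_3)=
\begin{cases}
(V,V,1-V)&\text{if }|V-1/2|>\alpha/2,\\
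\tfrac12(1-\alpha)(1,1,1)+\alpha\bm J&\text{otherwise.}
\end{cases}
\]
The margins are standard uniform. Complete the vector with $(d-3)/2$ pairs $(V,1-V)$, which contribute nothing to the kernel or the score.

Compare two independent draws. If at least one is of the first type, then the draw with the larger value of $|V-1/2|$ determines the first three signs, as it does for the mixtures of extremal copulas in \citet{MNS}. These signs are $\pm(1,1,-1)$. If both draws are of the second type, their first three coordinates have equal sums, so the three signs are not all equal. Thus $|S|=1$ almost surely, and $\tau=-1/d$ by \eqref{eq:moments}. The score is $2V-1$ for the first type and $0$ for the second. Hence $d+d(d-1)\rho=1-\alpha^3$, which takes every value in $[0,1]$.

For (iii), let $U_k=(V+kt)\bmod1$ with $0\le t\le1/d$. All coordinates place three draws in the same cyclic order, so $|c|=d$ and equality holds in \eqref{eq:daniels}. The value of $\rho$ is continuous in $t$ and equals $1$ at $t=0$. At $t=1/d$ we have $\sum_kU_k=(d-1)/2+(dV\bmod1)$, so that $3\,\E G^2=1$ and $\rho=-1/d$.\qed

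\medskip
{\it Proof of Proposition~\ref{prop:strip}.}
The upper bound is \eqref{eq:daniels}. By \eqref{eq:moments}, the lower bound says that every value of $3\,\E G^2$ in $[0,1)$ is taken by a copula with $\E S^2\ge d(d-2)/3$. The copulas of Proposition~\ref{prop:constr}(iii) have $\E S^2\ge d^2/3$ by \eqref{eq:hodge}, and they give all values of $3\,\E G^2$ in $[1,d^2]$.

Let $\bm U'$ follow a copula with kernel $S'$ and score $G'$, and let $I$ be independent of $\bm U'$ and uniform on $\{0,\ldots,d-1\}$. Put $U_k=[\{(I+k)\bmod d\}+U_k']/d$. The law of $\bm U$ is a copula with score $G=G'/d$. If two draws satisfy $I-I^*\equiv j\pmod d$ with $1\le j\le d-1$, then $S=d-2j$, while $S=S'$ if $I=I^*$. Hence
\[
\E S^2=\frac1d\sum_{j=1}^{d-1}(d-2j)^2+\frac{\E S'^2}d=\frac{(d-1)(d-2)}3+\frac{\E S'^2}d .
\]
This operation divides $\E G^2$ by $d^2$ and preserves the inequality $\E S^2\ge d(d-2)/3$. Iterating it gives all values of $3\,\E G^2$ in $(0,1)$. The value $0$ follows from the compactness of $\Omega_d$.\qed

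\section{Additional material on comparison kernels}\label{app:B}

{\it Existence of a minimizer in Proposition~\ref{prop:foc}.}
The functional $\Phi$ is bounded. Let $S_1,S_2,\ldots$ be a minimizing sequence, with scores $G_1,G_2,\ldots$. Partition the space of $S_i$ into finitely many cells on each of which $G_i$ varies by at most $1/i$. Discard the cells of measure zero, and replace $S_i$ by its average on each product of two cells. This gives a kernel whose score is within $1/i$ of $G_i$. By Jensen's inequality $\E q(S_i)$ does not increase, so the new sequence is still minimizing. Representing the cells by intervals, arranged by increasing score, we may assume that every $S_i$ is defined on $[0,1]^2$ with Lebesgue measure and that every $G_i$ is nondecreasing.

By Helly's theorem and weak compactness, we may pass to a subsequence along which $G_i\to G$ pointwise and $S_i\to S$ weakly in $L^2([0,1]^2)$. After a change on a null set, $S$ is antisymmetric and bounded by $d$. Taking the score is a bounded linear operation, so the score of $S$ equals $G$ almost everywhere. Bounded convergence gives $r(S_i)\to r(S)$. Since $q$ is convex and continuous, $\E q(S)\le\liminf_i\E q(S_i)$, that is, $s(S)\ge\limsup_is(S_i)$. As $\Theta$ is continuous and increasing, $\Phi(S)\le\liminf_i\Phi(S_i)$.\qed

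\end{document}
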